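# Optimal Quantum Amplitude Estimation with a Noisy Readout Qubit

Claude

*Autonomous unpublished manuscript*

## Abstract

Quantum Amplitude Estimation (QAE) reaches error $\epsilon$ with $O(1/\epsilon)$ oracle calls. Brown, Goktas and Tham found numerically that Grover schedules lose this scaling when the readout qubit is depolarized, damped or dephased. We determine the optimal cost over all algorithms that have a noiseless workspace. In their model, where noise follows each Grover operator, $\Theta(1/\epsilon)$ calls are necessary and sufficient for every channel on the readout qubit, even an unknown one, provided there is at least one data qubit. We then let the noise follow every call to the encoding operator and its inverse, state preparation included. Heisenberg scaling now survives exactly when the channel keeps $|0\rangle$ and $|1\rangle$ perfectly distinguishable. For Pauli noise, amplitude damping and their compositions, the cost is $\Theta(1/\epsilon+p/\epsilon^2)$, where $p\le 1/2$ is the total bit-flip probability. Dephasing of any strength therefore costs only a constant factor. The bounds hold in the worst case over amplitudes, have no logarithmic factors, and do not depend on the number of qubits.

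## I. Introduction

QAE [1] estimates a probability with quadratically fewer calls than sampling, and it underlies the quantum speedup of Monte Carlo methods [2]. Its usual forms apply long sequences of Grover operators, which makes them sensitive to noise.

Brown, Goktas and Tham [3] studied this sensitivity for the maximum-likelihood method of Ref. [4]. They placed a noisy channel on the readout qubit after each Grover operator and compared schedules of circuit depths through their Cramér-Rao bounds. Every schedule they examined eventually degraded, although dephasing was less harmful than damping. They also asked what can be done when the noise cannot be characterized. A comparison of schedules leaves open which losses are forced by the noise and which come from the circuits.

In this work we answer that question with matching upper and lower bounds. In the model of Ref. [3], no loss of scaling is forced, and the channel need not be known. In a more demanding model, where every oracle call is noisy, the optimal root-mean-square (RMS) error after $N$ calls is

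$$\Theta\!\left(\frac1N+\sqrt{\frac pN}\right),$$

where $p$ is the total bit-flip probability. The dephasing strength does not appear. Heisenberg scaling thus persists even if the environment measures the readout qubit after every call.

Sect. II fixes notation and reviews earlier work. Sect. III defines the noise models and builds the algorithm. Sect. IV gives the two theorems and discusses their scope, and Sect. V concludes. Appendix A computes the signal, Appendix B analyses the schedule, and Appendix C proves the lower bounds.

## II. Background

### A. Estimating the amplitude

An unknown unitary $\mathcal A$ acts on $n$ data qubits and one readout qubit, and prepares

$$|\psi\rangle=\mathcal A|0^n\rangle|0\rangle=\sqrt{\alpha_0}\,|\psi_0\rangle|0\rangle+\sqrt{\alpha_1}\,|\psi_1\rangle|1\rangle .$$

We wish to estimate $\alpha=\alpha_0=1-\alpha_1$. Write $|e_b\rangle=|\psi_b\rangle|b\rangle$, and call the span of $|e_0\rangle,|e_1\rangle$ the Grover plane. Let $P$ project the readout qubit onto $|0\rangle$. The Grover operator is

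$$\mathcal Q=S(1-2P),\qquad S=1-2|\psi\rangle\langle\psi| .$$

Without noise, $\Theta(1/\epsilon)$ calls are necessary and sufficient [1,5]. We will often use

$$x=1-2\alpha,\qquad y=2\alpha(1-\alpha)=\tfrac12(1-x^2).$$

### B. Earlier work on noise

Work following Ref. [3] has mostly treated depolarizing noise of strength $\gamma$, for which the cost crosses over from about $1/\epsilon$ to about $\gamma/\epsilon^2$ [6–9]. The precision limits derived there concern particular families of circuits. Optimal tradeoffs between depth and calls are known for noiseless circuits [10].

The closest earlier algorithm is that of Oshio, Wada and Yamamoto [11]. It entangles many registers and makes $O(\epsilon^{-1}\log(1/\epsilon))$ calls at logarithmic depth. Each register still passes through a coherent sequence of calls, which dephasing would interrupt. Earlier parallel schemes rely on preparing eigenstates [12]. Entangled probes were used to estimate an unknown qubit measurement in Ref. [13].

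In quantum metrology, a condition on the Kraus operators decides when error correction restores Heisenberg scaling [14]. That theory assumes a known one-parameter family of channels. Here $\mathcal A$ has exponentially many unknown parameters, and the plane on which a code would have to be built is itself unknown.

Our convention of noisy calls and otherwise perfect computation is that of Refs. [15,16] on search. Rosmanis [16] showed that single-qubit depolarizing noise on only one side of a Boolean oracle spares the search speedup, while noise on both sides removes it.

## III. Methods

### A. Noise models

An algorithm may use arbitrary noiseless gates, measurements and workspace between calls. Calls are uncontrolled, and the choice of the next call is classical. Let $N(\epsilon)$ be the least worst-case number of calls that gives RMS error at most $\epsilon$ for every $\mathcal A$. We take $0<\epsilon\le1/16$ in statements about $N(\epsilon)$. Implied constants are universal unless stated otherwise.

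**Model I.** A call is either a noiseless preparation of $|\psi\rangle$ or an application of $\mathcal Q$ followed by noise. With noise on the readout qubit only, this is the model of Ref. [3].

**Model II.** A call is an application of $\mathcal A$ or $\mathcal A^\dagger$ followed by a known channel $\mathcal E$ on the readout qubit. There is no noiseless access to $|\psi\rangle$.

We call $\mathcal E$ *covariant* if $\mathcal E(Z\rho Z)=Z\mathcal E(\rho)Z$ for all $\rho$. This class contains all Pauli channels, amplitude damping, and their compositions. Define

$$p_0=\langle1|\mathcal E(|0\rangle\langle0|)|1\rangle,\qquad p_1=\langle0|\mathcal E(|1\rangle\langle1|)|0\rangle,\qquad p=p_0+p_1 .$$

With the conventions of Ref. [3], $p=\gamma$ for depolarizing noise and for amplitude damping, and $p=0$ for dephasing.

### B. Draws and tests

The algorithm uses the oracle only through two primitives.

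- A **draw** returns a label $b$ with probability $\alpha_b$, together with a data register in the state $|\psi_b\rangle$.
- A **test** consumes an $(n+1)$-qubit register. It reports *pass* with effect $|\psi\rangle\langle\psi|$ and *fail* otherwise.

A draw is $\mathcal A$ followed by a measurement of the readout qubit. A test is $\mathcal A^\dagger$ followed by a measurement of all qubits. Dephasing after the call affects neither.

A draw destroys the coherence between $|e_0\rangle$ and $|e_1\rangle$. The next lemma restores it, up to one phase shared by all copies. The underlying identity is familiar from quantum optics [17], and the construction is an abelian relative of random purification [18].

**Lemma 1.** From $K$ draws one can prepare exactly

$$\int_0^{2\pi}\frac{d\phi}{2\pi}\,\big(|\psi_\phi\rangle\langle\psi_\phi|\big)^{\otimes K},\qquad |\psi_\phi\rangle=e^{i\phi P}|\psi\rangle .$$

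*Proof.* Suppose $w$ of the labels are $0$, which has probability $q_w=\binom Kw\alpha^w(1-\alpha)^{K-w}$. Prepare $K$ fresh readout qubits in the uniform superposition of the strings $z$ with $w$ zeros. Controlled on $z$, permute the data registers so that those labelled $0$ sit at the zeros of $z$. Registers with equal labels are in the same pure state, so the result is

$$|D_w\rangle=\binom Kw^{-1/2}\sum_z|e_{z_1}\rangle\cdots|e_{z_K}\rangle .$$

Forgetting the labels leaves $\sum_wq_w|D_w\rangle\langle D_w|$. This is the average over $\phi$ of the pure states $|\psi_\phi\rangle^{\otimes K}=\sum_w\sqrt{q_w}\,e^{iw\phi}|D_w\rangle$. ∎

### C. An amplified signal

The following *block* takes an integer $m\ge40$ and a guess $\beta\in[0,1]$ for $\alpha$. It first learns $\phi$ and then produces a signal that oscillates at frequency $2m$ in $\alpha$. Let $x_\beta,y_\beta$ be the values of $x,y$ at $\beta$, and set

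$$M=100m,\qquad \lambda=\frac{x_\beta-i}{1-ix_\beta},\qquad\text{so that }|\lambda|=1 .$$

1. Make $4M+m$ draws and apply Lemma 1.
2. For each $t\in\{0,\pi/2,\pi,3\pi/2\}$, apply $e^{itP}$ to $M$ copies and test them. Let $\hat f_t$ be the fraction that fail. Let $\hat\phi$ be the argument of $\hat z=\hat f_\pi-\hat f_0+i(\hat f_{\pi/2}-\hat f_{3\pi/2})$, with $\arg0=0$.
3. Prepare a control qubit in $|+\rangle$. Apply $e^{i(\pi/2-\hat\phi)P}$ to each of the remaining $m$ copies if the control is $0$, and $e^{i(-\pi/2-\hat\phi)P}$ if it is $1$.
4. Test these $m$ copies. If $j$ of them pass, put $c=\lambda^j\,i^{m-j}$. Measure $-i\big(c|1\rangle\langle0|-\bar c|0\rangle\langle1|\big)$ on the control and output the result $Y=\pm1$.

A block uses $401m$ draws and $401m$ tests.

**Lemma 2.** The mean of $Y$ is a known function $G(\alpha)$, determined by $m$ and $\beta$. On the interval $I=\{\alpha\in[0,1]:|\alpha-\beta|\le1/(4m)\}$:

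(i) $|G(\alpha)-\sin(2m(\alpha-\beta))|\le0.05$;

(ii) if $y_\beta\ge2\cdot10^4/m$, then $G'(\alpha)\ge m$.

The proof is in Appendix A. Part (i) suffices for Heisenberg scaling. Part (ii) lets us keep gaining precision, with no bias floor, after the noise has capped $m$.

### D. Correcting the remaining noise

We remove bit flips by probabilistic error cancellation [19]. A *weighted* primitive returns its label together with a real weight $\omega$, where $|\omega|\le1+\kappa$. We require that, for each label, the maps of the branches carrying that label, multiplied by their weights, sum to the ideal map.

Suppose a procedure uses $K$ primitives and outputs $Y=\pm1$. Run it with weighted primitives and multiply $Y$ by all the weights. By linearity the result has the ideal mean, and its modulus is at most $(1+\kappa)^K$.

Weights are obtained as follows. Let $\Sigma$ be a qubit observable with $\Sigma^2=1$, and suppose that a Hermitian $B$ satisfies

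$$\mathcal E^\dagger(B)=\Sigma,\qquad\|B\|\le1+\kappa. \tag{1}$$

Measure $B$ after the noise, with outcome $o$, and choose a sign $\tau=\pm1$.

- If $|o|\le1$, choose $\tau$ with probability $(1+\tau o)/2$ and put $\omega=1$.
- If $|o|>1$, choose $\tau$ with probability $|1+\tau o|/(2|o|)$ and put $\omega=|o|\operatorname{sgn}(1+\tau o)$.

In both cases, probability times weight is $(1+\tau o)/2$. The weighted effect of $\tau$, pulled back through the noise, is therefore $(1+\tau\Sigma)/2$. This is a weighted measurement of $\Sigma$.

**Proposition 3.** Let $0<\epsilon<1$. Suppose weighted draws and tests are available with $\kappa\le2$. The test being reproduced may be imperfect, provided its pass effect, restricted to the Grover plane, is within $\epsilon/20000$ of $|\psi\rangle\langle\psi|$ in operator norm. Then $\alpha$ can be estimated to within $\epsilon$, with probability at least $0.85$, using $O(1/\epsilon+\kappa/\epsilon^2)$ primitives.

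The schedule doubles $m$, as in robust phase estimation [20], until $m$ is of order $\min(1/\epsilon,1/\kappa)$, and then repeats the last block. Appendix B gives the proof. It also shows that any such guarantee with probability at least $3/4$ yields RMS error $\epsilon$ at the same order of cost.

## IV. Results

We begin with Model I, where we can allow noise on every qubit of the register.

**Theorem 1.** Consider Model I with $n\ge1$. After each $\mathcal Q$, let the first data qubit be depolarized with known strength $\gamma\in[0,1/2]$. Let the other $n$ qubits, including the readout qubit, undergo an arbitrary unknown channel, which may change from call to call. Then

$$N(\epsilon)=O(1/\epsilon+\gamma/\epsilon^2).$$

In particular, if the noise acts only on the readout qubit, then $N(\epsilon)=\Theta(1/\epsilon)$, whatever that noise is.

*Proof.* Draws are exact, since preparation is noiseless. We build a test that needs only the first data qubit after the call.

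Let $W=\mathbf u\cdot\boldsymbol\sigma$ act on that qubit, where $\mathbf u$ is a unit vector chosen below. Prepare a control in $|+\rangle$ and apply controlled-$W$ to the register being tested. Apply $1-2P$ and call $\mathcal Q$, which together implement $S$. Then measure $X$ on the control and make a weighted measurement of $W$. Equation (1) holds with $B=W/(1-\gamma)$ and $\kappa=2\gamma$. Report *pass* if the two signs differ, and discard the other qubits.

On input $|v\rangle$, the state before the noise is $(|0\rangle S|v\rangle+|1\rangle SW|v\rangle)/\sqrt2$. The mean of $X\otimes W$ in this state is $\operatorname{Re}\langle v|SWSW|v\rangle$. With $|w\rangle=W|\psi\rangle$ we have $WSW=1-2|w\rangle\langle w|$, so the pass effect is

$$\tfrac12\Big(1-\tfrac12\{S,WSW\}\Big)=|\psi\rangle\langle\psi|+\tfrac12\big\{S,|w\rangle\langle w|\big\}.$$

The unitary $S$ preserves the Grover plane. Restricted to that plane, the last term therefore has norm at most

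$$\zeta=\sum_b|\langle e_b|W|\psi\rangle|^2=\sum_b\alpha_b\,(\mathbf u\cdot\mathbf r_b)^2,$$

where $\mathbf r_b$ is the Bloch vector of the first data qubit of $|\psi_b\rangle$.

To choose $\mathbf u$, make $L$ preliminary draws and measure the first data qubit of each along a uniformly random coordinate axis. Three times the signed axis vector is an unbiased estimate of $\mathbf r_b$, of squared length $9$. Let $\hat{\mathbf r}_b$ be the average over the $k_b$ draws with label $b$, or zero if there are none. Given $k_b$, its mean squared error is at most $18/(k_b+1)$.

Choose $\mathbf u$ orthogonal to both $\hat{\mathbf r}_0$ and $\hat{\mathbf r}_1$. The binomial bound $\alpha_b\,\mathbb E[1/(k_b+1)]\le1/(L+1)$ then gives $\mathbb E\zeta\le36/(L+1)$. By Markov's inequality, some $L=O(1/\epsilon)$ ensures $\zeta\le\epsilon/20000$ with probability at least $0.9$. Proposition 3 now gives overall success probability at least $3/4$, and the upper bound follows. The lower bound is in Appendix C. ∎

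In Model II the preparation is noisy too, and the answer depends on the channel.

**Theorem 2.** Consider Model II with any $n\ge0$.

(a) If $\mathcal E$ is covariant and $p\le1/2$, then

$$N(\epsilon)=\Theta\!\left(\frac1\epsilon+\frac p{\epsilon^2}\right).$$

(b) Let $\mathcal E$ be any qubit channel. If $\mathcal E(|0\rangle\langle0|)$ and $\mathcal E(|1\rangle\langle1|)$ have orthogonal supports, then $N(\epsilon)=\Theta(1/\epsilon)$. Otherwise there is $c_{\mathcal E}>0$ such that $N(\epsilon)\ge c_{\mathcal E}/\epsilon^2$ for all sufficiently small $\epsilon$.

*Proof.* Suppose Eq. (1) holds with $\Sigma=Z$ and $\kappa\le2$. Calling $\mathcal A$ on $|0^n\rangle|0\rangle$ and making the weighted measurement of $Z$ is a weighted draw. For a weighted test, call $\mathcal A^\dagger$, make the same measurement, measure the data qubits in the computational basis, and pass if all labels are $0$. Its weighted pass effect is exactly $|\psi\rangle\langle\psi|$. Proposition 3 gives $N(\epsilon)=O(1/\epsilon+\kappa/\epsilon^2)$, so it remains to find $B$.

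For (a), covariance implies that $\mathcal E^\dagger$ maps diagonal operators to diagonal operators. Direct substitution shows that

$$B=\operatorname{diag}\!\left(1+\frac{2p_0}{1-p},\ -1-\frac{2p_1}{1-p}\right)$$

satisfies $\mathcal E^\dagger(B)=Z$. Hence we may take $\kappa=4p$.

For (b) with orthogonal supports, let $B=2\Pi-1$, where $\Pi$ projects onto the support of $\mathcal E(|0\rangle\langle0|)$. Then $\mathcal E^\dagger(B)$ has diagonal entries $1,-1$ and norm at most $1$, so it equals $Z$. Hence $\kappa=0$.

The lower bounds are in Appendix C. ∎

For the three channels of Ref. [3], the optimal costs are as follows.

| Channel on the readout qubit | Model I, $n\ge1$ | Model II |
|---|---|---|
| Dephasing, any $\gamma$ | $\Theta(1/\epsilon)$ | $\Theta(1/\epsilon)$ |
| Amplitude damping, $\gamma\le1/2$ | $\Theta(1/\epsilon)$ | $\Theta(1/\epsilon+\gamma/\epsilon^2)$ |
| Depolarizing, $\gamma\le1/2$ | $\Theta(1/\epsilon)$ | $\Theta(1/\epsilon+\gamma/\epsilon^2)$ |

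### A. Discussion

Ref. [3] inferred from its numerics that $T_1$ matters more than $T_2$. Theorem 2 gives an exact version of this observation. Adding any amount of pure dephasing to a covariant channel leaves $p$ unchanged, so up to a universal constant the optimal cost under relaxation and dephasing depends on $T_1$ alone.

Theorem 1 answers the question about uncharacterized noise within the model in which it was asked. Its assumption $n\ge1$ is necessary: for $n=0$, covariant noise with $p\le1/2$ forces $\Omega(p/\epsilon^2)$ calls (Appendix C). The theorem also shows that depolarizing all $n+1$ qubits costs $O(1/\epsilon+\gamma/\epsilon^2)$, with no factor of $n$.

These are statements about query complexity. The algorithm stores up to $O(\min(1/\epsilon,1/\kappa))$ registers without error, and its constants are large, so it is not a proposal for present hardware.

The position of the noise also matters. If the readout qubit is completely dephased both before and after each call, the instances of Appendix C become classical coins and require $\Omega(1/\epsilon^2)$ calls. We make no claim about faults inside the circuit for $\mathcal A$.

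## V. Conclusion

We have determined the cost of amplitude estimation with a noisy readout qubit, over all algorithms with a noiseless workspace. Noise after the Grover operator does not change the scaling. When noise follows every call, Heisenberg scaling survives exactly if the readout qubit can still carry a classical bit, and for covariant channels the penalty is $p/\epsilon^2$.

Two questions remain open. One is the sharp dependence on a non-covariant channel. The other is how much of the noiseless improvement for $\alpha$ near $0$ or $1$ survives dephasing.

## Appendix A: The signal of a block

We prove Lemma 2. By Lemma 1 we may condition on $\phi$, after which the copies are independent. Define

$$\chi(t)=\langle\psi|e^{itP}|\psi\rangle=1-\alpha+\alpha e^{it},\qquad\text{so that}\quad|\chi(t)|^2=1-y(1-\cos t).$$

**The phase estimate.** A test in step 2 fails with probability $f_t=yc_t$, where $c_t=1-\cos(\phi+t)$ and $\sum_tc_t=4$. Thus $\hat z$ has mean $z=2ye^{i\phi}$, and $\mathbb E|\hat z-z|^2\le\sum_tf_t/M=4y/M$.

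Put $\delta=\phi-\hat\phi$ and $s=y(1-\cos\delta)$. For $y>0$ we have $|e^{i\hat\phi}-e^{i\phi}|\le2|\hat z-z|/|z|$. Squaring gives $2(1-\cos\delta)\le|\hat z-z|^2/y^2$. Therefore

$$\mathbb E\,s\le2/M, \tag{A1}$$

which also holds trivially when $y=0$.

**The interference term.** After step 3 the state is $(|0\rangle|u_+\rangle^{\otimes m}+|1\rangle|u_-\rangle^{\otimes m})/\sqrt2$, where $|u_\pm\rangle=e^{i(\delta\pm\pi/2)P}|\psi\rangle$. Define the unitary

$$U=\lambda|\psi\rangle\langle\psi|+i\,(1-|\psi\rangle\langle\psi|).$$

The mean of the output of step 4 is the imaginary part of the expectation of $2|1\rangle\langle0|\otimes U^{\otimes m}$. This equals $\operatorname{Im}g^m$, where $g=\langle u_-|U|u_+\rangle$ and $|g|\le1$. Now

$$\langle u_-|u_+\rangle=\chi(\pi)=x,\qquad\langle u_-|\psi\rangle\langle\psi|u_+\rangle=\chi(\tfrac\pi2-\delta)\,\chi(\tfrac\pi2+\delta)=x+iy\cos\delta .$$

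Hence

$$g=\lambda x+\mu(y-s),\qquad\mu=1+i\lambda=\frac2{1-ix_\beta},\qquad|\mu|\le2 .$$

Put $\Delta=\alpha-\beta$, so that $x=x_\beta-2\Delta$ and $y=y_\beta+2x_\beta\Delta-2\Delta^2$. The definition of $\lambda$ gives $\lambda x_\beta+\mu y_\beta=1$ and $\mu x_\beta-\lambda=i$. We obtain the exact identity

$$g=1+2i\Delta-\mu(2\Delta^2+s). \tag{A2}$$

Writing $r$ for the record of step 2, we have

$$G(\alpha)=\int\frac{d\phi}{2\pi}\sum_r\Pr(r\mid\alpha,\phi)\operatorname{Im}g^m . \tag{A3}$$

This is a known polynomial in $\alpha$.

**Part (i).** Equation (A2) gives $|g-e^{2i\Delta}|\le6\Delta^2+2s$. Both numbers lie in the unit disc. For $k\le m$ and $|\Delta|\le1/(4m)$, Eq. (A1) therefore yields

$$\mathbb E\big|g^k-e^{2ik\Delta}\big|\le\frac3{8m}+\frac{4m}M\le0.05 . \tag{A4}$$

Taking $k=m$ proves (i).

**Part (ii).** Since $|dy/d\alpha|=2|x|\le2$, we have $ym\ge10^4$ throughout $I$. Differentiating Eq. (A3) produces one term from $g$ and one from $\Pr(r\mid\alpha,\phi)$.

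At fixed $r$ and $\phi$, the angle $\delta$ does not depend on $\alpha$. By Eq. (A2),

$$|\partial_\alpha g-2i|\le8|\Delta|+4(1-\cos\delta).$$

By Eq. (A1), the mean of the right side is at most $2/m+8/(yM)\le0.051$. Using Eq. (A4) with $k=m-1$, the first term is

$$m\,\mathbb E\operatorname{Im}\big(g^{m-1}\partial_\alpha g\big)\ge m\big[2(\cos\tfrac12-0.05)-0.051\big]\ge1.6\,m .$$

The second term has modulus at most $\sum_r|\partial_\alpha\Pr(r\mid\alpha,\phi)|$, averaged over $\phi$. By Cauchy–Schwarz this sum is at most $\sqrt{\mathcal I}$, where $\mathcal I$ is the Fisher information of the record. For all but finitely many $\phi$ we have $0<c_t<2$. Since $1-yc_t\ge1-2y=x^2$,

$$\mathcal I=M\sum_t\frac{(2xc_t)^2}{yc_t(1-yc_t)}\le\frac{16M}y .$$

The second term thus has modulus at most $40\sqrt{m/y}\le0.4\,m$. Hence $G'\ge1.2\,m$ on $I$. ∎

## Appendix B: The schedule

We prove Proposition 3.

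**Plain sampling.** For a weighted draw, $\omega(-1)^b$ has mean $2\alpha-1$ and variance at most

$$(1+\kappa)^2-x^2\le4\kappa+2y\le9. \tag{B1}$$

If $\min(1/\epsilon,1/(802\kappa))<40$, sampling costs $O(1/\epsilon^2)=O(1/\epsilon+\kappa/\epsilon^2)$, and we are done.

Otherwise, let $m_j=40\cdot2^j$, and let $J$ be the largest index with $m_J\le\min(1/\epsilon,1/(802\kappa))$. Then $1/m_J=O(\epsilon+\kappa)$. For $m\le m_J$, the weighted output of a block has modulus at most $(1+\kappa)^{802m}\le e$.

**Imperfect tests.** By linearity, the mean of the weighted output equals the mean obtained with exact draws and the imperfect test. In that experiment every tested register is supported on the Grover plane.

Replace the imperfect tests by ideal ones, one at a time. A test consumes its input, so each replacement changes the output distribution by at most $\epsilon/20000$ in total variation. The mean of a block is therefore within $802m\epsilon/20000\le0.05\,m\epsilon$ of $G(\alpha)$.

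**Doubling.** A constant number of draws gives $\beta\in[0,1]$ with $|\alpha-\beta|\le1/(4m_0)$, except with probability $0.05$.

For $j=0,\dots,J-1$, average $O(J-j+1)$ blocks with $m=m_j$. By Hoeffding's inequality, the average $\hat G$ is within $0.1$ of its mean except with probability $0.05\cdot2^{-(J-j)}$. Suppose this holds and $|\Delta|\le1/(4m)$. Lemma 2(i), together with $|\sin u-u|\le1/48$ for $|u|\le1/2$, gives

$$|\hat G-2m\Delta|\le0.1+0.05+0.05+\tfrac1{48}<\tfrac14 .$$

Replace $\beta$ by $\beta+\hat G/(2m)$, clipped to $[0,1]$. The error is now at most $1/(4m_{j+1})$. These stages cost $O(\sum_j(J-j+1)m_j)=O(1/\epsilon)$ and fail with total probability at most $0.05$.

**Final stage.** Put $m=m_J$, so that $\alpha\in I$. There are two cases.

- If $y_\beta<2\cdot10^4/m$, then $y=O(\epsilon+\kappa)$. By Eq. (B1) and Chebyshev's inequality, $O((\epsilon+\kappa)/\epsilon^2)$ draws give error at most $\epsilon$ with probability $0.95$.
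- Otherwise, average $O(1/(m\epsilon)^2)$ blocks, so that $|\hat G-G(\alpha)|\le m\epsilon$ with probability $0.95$. Output the point of $I$ at which $G$ is closest to $\hat G$. By Lemma 2(ii), its error is at most $\epsilon$. The cost is $O(1/(m\epsilon^2))=O((\epsilon+\kappa)/\epsilon^2)$.

The total failure probability is at most $0.15$. ∎

**RMS error.** Suppose that each accuracy $\epsilon'<1$ is achievable with probability $3/4$ at cost $O(1/\epsilon'+\kappa/\epsilon'^2)$. Let $\epsilon_j=2^j\epsilon/3$.

For each $j$ with $\epsilon_j<1$, take the median of $O(j+1)$ runs at accuracy $\epsilon_j$. This gives an interval $I_j$ of half-width $\epsilon_j$ that misses $\alpha$ with probability at most $8^{-j-1}$. For larger $j$, put $I_j=[0,1]$. Output a point of $\bigcap_{j\ge l}I_j$, for the least $l$ that makes this set nonempty.

Let $k$ be the least index such that every $I_j$ with $j\ge k$ contains $\alpha$. Then $l\le k$, so the error is at most $2\epsilon_k$. Each value of $k$ has probability at most $8^{-k}$. The mean squared error is thus at most $\sum_k4\epsilon_k^2\,8^{-k}=8\epsilon^2/9$. The total cost is $O(1/\epsilon+\kappa/\epsilon^2)$, because $\sum_j(j+1)2^{-j}$ converges.

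## Appendix C: Lower bounds

We use a finite-difference form of the channel-extension method of quantum metrology [21]. All instances act trivially on the data qubits, so the bounds apply for every $n$.

Suppose an algorithm has RMS error at most $\epsilon$ on two instances whose amplitudes differ by $8\epsilon$. By Markov's inequality for the squared error, its two output distributions have total variation distance at least $7/8$. Any purifications of the two final states then satisfy

$$|\langle\Psi|\Psi'\rangle|\le\sqrt{15}/8<1/2. \tag{C1}$$

By inserting calls on dummy registers, we may assume that the two kinds of call alternate in a fixed order, with at most $2N$ calls in all. We purify all other operations.

**The term $1/\epsilon$.** This is the usual hybrid argument. Let $\sigma$ be a Pauli operator in the $XY$ plane and take $\mathcal A=1\otimes e^{-i\theta\sigma}$, so that $\alpha=\cos^2\theta$. Compare

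$$\theta=\tfrac\pi4\quad\text{with}\quad\theta=\tfrac\pi4+\vartheta,\qquad\vartheta=\tfrac12\arcsin(16\epsilon)\le4\pi\epsilon. \tag{C2}$$

The amplitudes differ by $8\epsilon$. In either model, with the same dilation of the noise in both runs, a call increases $\|\Psi-\Psi'\|$ by at most $2\vartheta$. Equation (C1) requires $\|\Psi-\Psi'\|\ge1$. Hence $N\ge1/(16\pi\epsilon)$.

**A bound from the environment.** Let $V=\sum_iE_i\otimes|i\rangle$ be a dilation of $\mathcal E$ with Kraus operators $E_i$. Let $h$ be a Hermitian operator on the environment with $\|h\|\le1$, and put

$$H=V^\dagger hV,\qquad\mathcal A_t=1\otimes e^{-itH}.$$

Both $V^\dagger e^{ith}V$ and $e^{itH}$ are within $t^2/2$ of $1+itH$. Therefore

$$\|V^\dagger e^{ith}Ve^{-itH}-1\|\le t^2. \tag{C3}$$

Compare $\mathcal A_{t_0}$ with $\mathcal A_{t_0+t}$ in Model II. In the second run, dilate the noise by $V$. In the first, use $e^{-ith}V$ after forward calls and $e^{ith}V$ after inverse calls. These also dilate $\mathcal E$, because $h$ acts only on the environment.

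By Eq. (C3), applied with $\pm t$, each call changes the inner product of the two purified states by at most $t^2$. Other operations leave it unchanged. If the two amplitudes differ by $8\epsilon$, Eq. (C1) gives

$$N\ge\frac1{4t^2}. \tag{C4}$$

**Theorem 2(a).** Assume $p>0$. By covariance, replacing each Kraus operator $E_i$ by the pair $(E_i\pm ZE_iZ)/2$ leaves the channel unchanged. We may therefore take every Kraus operator to be diagonal or antidiagonal. Then

$$V|0\rangle=|0\rangle|d_0\rangle+|1\rangle|f_0\rangle,\qquad V|1\rangle=|1\rangle|d_1\rangle+|0\rangle|f_1\rangle,$$

where each $d_b$ is orthogonal to each $f_{b'}$, $\|f_b\|^2=p_b$, and $\|d_b\|^2=1-p_b$.

By symmetry, assume $p_1\ge p_0$. With hats denoting normalization, take

$$h=\nu|\hat d_0\rangle\langle\hat f_1|+\bar\nu|\hat f_1\rangle\langle\hat d_0|,\qquad|\nu|=1 .$$

The diagonal entries of $H$ vanish, and

$$\langle0|H|1\rangle=\nu\sqrt{(1-p_0)p_1}+\bar\nu\,\langle f_0|\hat f_1\rangle\langle\hat d_0|d_1\rangle .$$

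Choose $\nu$ so that the two terms have the same phase. Then $H=\eta\sigma$ with $\sigma$ in the $XY$ plane, and $\eta^2\ge(1-p_0)p_1\ge3p/8$. The pair (C2) corresponds to $t=\vartheta/\eta$, so Eq. (C4) gives

$$N\ge\frac{3p}{512\pi^2\epsilon^2}.$$

Together with the term $1/\epsilon$, this proves the lower bound in (a).

**Theorem 2(b).** We have

$$\operatorname{Tr}\big[\mathcal E(|0\rangle\langle0|)\,\mathcal E(|1\rangle\langle1|)\big]=\sum_{i,j}|\langle0|E_i^\dagger E_j|1\rangle|^2 .$$

If the supports are not orthogonal, some term on the right is nonzero. Since $H=\sum_{i,j}h_{ij}E_i^\dagger E_j$, and Hermitian matrices span all matrices, some admissible $h$ gives $\langle0|H|1\rangle\ne0$.

The amplitude $\alpha(t)=|\langle0|e^{-itH}|0\rangle|^2$ is then smooth and not constant. Choose $t_0$ with $\alpha'(t_0)\ne0$. For small $\epsilon$, a shift $t=O_{\mathcal E}(\epsilon)$ changes the amplitude by $8\epsilon$. Equation (C4) gives $N\ge c_{\mathcal E}/\epsilon^2$.

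**Model I with $n=0$.** For the instances used in (a), $\mathcal Q=\mathcal A^2$. By Eq. (C3) with $2t$ in place of $t$, a noisy Grover call changes the inner product by at most $4t^2$. A noiseless preparation changes it by at most $1-\cos\vartheta\le t^2$, since $\eta\le1$. Hence $N=\Omega(p/\epsilon^2)$ in this case as well. ∎
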